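\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ru}[1]{\lceil{#1}\rceil}
\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Minimal $n$-folds of any positive canonical dimension]{On volumes and pluricanonical maps of minimal $n$-folds of any positive canonical dimension}
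\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the volume and the canonical stability index of a minimal $n$-fold of general type in terms of the fiber of its canonical map and the holomorphic form induced on that fiber. Both bounds are attained in every dimension $n$ and every canonical dimension $1\le n-i<n$. We show that, for every fixed $i$, the least volume $v_{n,n-i}$ has order $n^{-i}$ and the largest stability index $r_{n,n-i}$ has order $n$. For $i=1$, where Chen, Esser and Wang computed these numbers, we give sharp bounds for each fiber genus, classify the extremal varieties, and answer their question on Horikawa surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Two basic problems about varieties of general type are to find how small their volume can be and how late their pluricanonical maps can become birational. Both are difficult in high dimension, but much more can be said when the canonical map has a large image. We work over $\bC$.

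Let $X$ be a minimal $n$-fold of general type: it is projective, $\bQ$-factorial and terminal, and $K_X$ is nef and big. Its \emph{volume} is $\Vol(X)=K_X^n$. Its \emph{canonical stability index} $r_s(X)$ is the least positive integer $r$ such that the $m$-canonical map $\varphi_m$ is birational for all $m\ge r$. Its \emph{canonical dimension} is the dimension of the image of $\varphi_1$. We write $v_{n,d}$ for the infimum of $\Vol(X)$, and $r_{n,d}$ for the maximum of $r_s(X)$, over all such $X$ of canonical dimension $d$. These numbers are positive and finite by Hacon--M\textsuperscript{c}Kernan, Takayama and Tsuji \cite{HM,Ta,Ts}.

The following results are the closest to ours.
\begin{itemize}
\item[$\circ$] One has $v_{n,n}=2$ (Kobayashi \cite{Ko}) and $r_{n,n}=n+2$ (see \cite{CEW}).
\item[$\circ$] Chen--Esser--Wang \cite[Theorem 1.1]{CEW} settled canonical dimension $n-1$. Their formulas can be written as
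\begin{equation}\label{cew}
v_{n,n-1}=\frac2w,\qquad r_{n,n-1}=n+1+w,\qquad w:=\Big\lfloor\frac{2(n+1)}3\Big\rfloor .
\end{equation}
\item[$\circ$] Chen--Jiang--Li \cite{CJL} gave volume bounds in canonical dimensions $n-1$ and $n-2$. In canonical dimension $d$, their restriction method yields $\Vol(X)\ge \Vol(F)/(d+1)^{n-d}$, where $F$ is a component of a general fiber of $\varphi_1$.
\item[$\circ$] Chen--Hu--Jiang \cite[Theorem 1.5]{CHJ} proved that a threefold with $p_g\ge3$ and volume $1$ has canonical model $y^2=h(u_1,u_2,u_3,x)$ of degree $12$ in $\bP(1,1,1,2,6)$.
\end{itemize}

Our starting point is that the fiber $F$ carries a distinguished top form. The canonical forms of $X$ all restrict to multiples of one nonzero form $\omega\in H^0(F,K_F)$. For very general $F$, we call $(F,\omega)$ the \emph{canonical fiber} of $X$. On a smooth model of $F$ where $\dv\omega$ has simple normal crossing support, put
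\[
D_\omega=\dv\omega+(\dv\omega)_{\rm red},\qquad \Vol(F,\omega)=\Vol(D_\omega).
\]
Let $\rho(F,\omega)$ be the least $t\ge1$ such that $|\rd{tD_\omega}|$ defines a birational map.

\begin{thm}\label{A}
Let $X$ be a minimal $n$-fold of general type with canonical dimension $d$, where $1\le d<n$, and with canonical fiber $(F,\omega)$. Then
\[
\Vol(X)\ge\frac{(p_g(X)-d)\Vol(F,\omega)}{(d+2)^{n-d}},\qquad
r_s(X)\le\ru{(d+2)\rho(F,\omega)}.
\]
For every such pair $(n,d)$, there is an $X$ for which both are equalities.
\end{thm}

Let $c_i$ be the infimum of $\Vol(F,\omega)$, and $\rho_i$ the supremum of $\rho(F,\omega)$, over all $i$-folds $F$ of general type and all nonzero $\omega\in H^0(F,K_F)$. Let $s_0,s_1,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, defined by $s_r=s_0\cdots s_{r-1}+1$, and put
\[
\gamma_i=s_0\cdots s_{\ru{i/2}-1}\ \ge\ 2^{2^{(i-2)/2}}.
\]

\begin{thm}\label{B}
Let $i\ge1$. Then $c_i>0$ and $\rho_i<\infty$, and for all $n\ge i+2$,
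\begin{gather*}
\frac{c_i}{(n-i+2)^i}\ \le\ v_{n,n-i}\ \le\ \frac{2^{i+2}\gamma_i^{\,2-i}}{(n-i+1)^i},\\
\frac{\gamma_i}4(n-i+1)\ \le\ r_{n,n-i}\ \le\ \ru{\rho_i(n-i+2)}.
\end{gather*}
\end{thm}

Thus $v_{n,n-i}$ has exact order $n^{-i}$ and $r_{n,n-i}$ has exact order $n$, and the constants must depend at least doubly exponentially on $i$. We have $c_1=3$ and $\rho_1=5/3$, so the bounds involving $c_1$ and $\rho_1$ coincide with \eqref{cew} when $3\mid n+1$.

In canonical dimension $n-1$ we strengthen \eqref{cew} in two ways.

\begin{thm}\label{C}
Let $X$ be a minimal $n$-fold of general type, $n\ge2$, with canonical dimension $n-1$ and canonical fiber of genus $g$. Then
\[
\Vol(X)\ge\frac{2g-1}{n+1},\qquad r_s(X)\le n+1+\Big\lfloor\frac{2(n+1)}{2g-1}\Big\rfloor .
\]
For each $g\ge2$, the first bound is attained whenever $2g-1$ divides $n+1$, and the second is attained for every $n\ge2g-2$.
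\end{thm}

\begin{thm}\label{D}
Let $X$ be a minimal $n$-fold of general type, $n\ge3$, with canonical dimension $n-1$, and let $w$ be as in \eqref{cew}. The following are equivalent:
\begin{itemize}
\item[(a)] $\Vol(X)=v_{n,n-1}$;
\item[(b)] $r_s(X)=r_{n,n-1}$;
\item[(c)] the canonical model of $X$ is a hypersurface $y^2=h(u_1,\ldots,u_n,x)$ of degree $2(n+1+w)$ in $\bP(1^{(n)},w,n+1+w)$.
\end{itemize}
If they hold, the minimal model $S$ of the surface cut out by $n-2$ general members of the resolved canonical system is a Horikawa surface, with $p_g(S)=2n-w$ and $K_S^2=2p_g(S)-4$.
\end{thm}

The last assertion gives a positive answer, for $n\ge3$, to the question that closes \cite{CEW}.

\begin{rem}
\leavevmode
\begin{itemize}
\item[$\circ$] A lower bound of order $n^{-i}$ for $v_{n,n-i}$ already follows from the method of \cite{CJL}. Our leading constant $c_i$ is strictly larger for every $i$ (Subsection \ref{constants}).
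\item[$\circ$] For $n=3$, the implication (a)$\Rightarrow$(c) is the theorem of \cite{CHJ} quoted above.
\item[$\circ$] We do not determine the leading constants in Theorem \ref{B} for general $i$. See Example \ref{three} for $i=3$, and Question \ref{Q}.
\end{itemize}
\end{rem}

We abbreviate ``simple normal crossing'' to snc. We write $A\ge_\bQ B$ if $A-B$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. The symbol $a^{(k)}$ denotes the weight $a$ repeated $k$ times.

\section{A key generation theorem}

We use the Ambro--Fujino vanishing theorem (\cite[Theorem 3.2]{Am}, \cite[Theorem 6.3]{Fu}) in the following form. Let $f:Y\to\bP^d$ be a morphism from a smooth projective variety, and let $M=f^*\cO(1)$. Let $B$ be a $\bQ$-divisor with snc support and coefficients in $[0,1]$. If $N\sim_\bQ K_Y+B+aM$ is an integral divisor and $a>0$, then $H^j(\bP^d,f_*\cO(N))=0$ for all $j>0$.

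The next statement is a form of Popa--Schnell's theorem for log canonical pairs \cite{PS}. We need it for a rational multiplier $t$, so we run their argument in that generality.

\begin{thm}\label{key}
Let $Y,f,M,B$ be as above. Let $N$ be an integral divisor such that
\[
N\sim_\bQ t\big(K_Y+B+(d+1)M\big)
\]
for a rational number $t\ge1$. Then $\cF=f_*\cO(N)$ is globally generated.
\end{thm}

\begin{proof}
We may assume $\cF\ne0$. Let $k\ge0$ be the least integer such that $\cF(k)$ is globally generated. Take a log resolution $\mu:Y'\to Y$ of $B$ and of $|N+kM|$. Write
\[
\mu^*|N+kM|=|Q|+A,\qquad K_{Y'}+B'=\mu^*(K_Y+B),
\]
with $|Q|$ free and $Q$ general. We still write $M$ for $\mu^*M$. Put $\theta=1-1/t\in[0,1)$.

Define $J=\min\{A,\rd{B'+\theta A}\}$, taking the minimum coefficientwise. The coefficients of $B'$ are at most $1$, so those of $B'+\theta A-J$ lie in $[0,1]$. The negative part of $J$ is $\mu$-exceptional, and $J\le A$. Hence
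\[
(f\mu)_*\cO(\mu^*N-A)\subset(f\mu)_*\cO(\mu^*N-J)\subset\cF .
\]
After twisting by $\cO(k)$, the first sheaf contains all global sections of $\cF(k)$. So the three sheaves are equal.

Writing $N=N/t+\theta N$, we get for each integer $l$
\[
\mu^*N-J+lM\sim_\bQ K_{Y'}+(B'+\theta A-J+\theta Q)+(d+1+l-\theta k)M .
\]
Therefore $H^j(\cF(l))=0$ for $j>0$ and $l>\theta k-d-1$. It follows that $\cF(\rd{\theta k})$ is $0$-regular, hence globally generated. Minimality gives $k\le\theta k$, so $k=0$.
\end{proof}

\section{The canonical map and its fiber}

\subsection{Invariants of a top form}

Let $F$ be a smooth projective variety of general type. Let $\omega\ne0$ be a holomorphic top form whose divisor has snc support $\Delta$, so that $D_\omega\sim K_F+\Delta$. For $t>0$ put
\[
V_t(F,\omega)=H^0(F,\rd{tD_\omega})\subset\bC(F).
\]
Suppose that $\mu:F'\to F$ is a birational morphism from another such model. Then $\mu^*\omega$ vanishes along every exceptional divisor. Since $(F,\Delta)$ is log canonical, $D_{\mu^*\omega}-\mu^*D_\omega$ is effective and exceptional. So $V_t(F,\omega)$, $\Vol(F,\omega)$ and $\rho(F,\omega)$ do not depend on the model.

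\subsection{Set up}\label{setup}

Let $X$ be as in Theorem \ref{A}, and put $i=n-d$. Choose a resolution $\pi:X'\to X$ such that
\[
|K_{X'}|=|M|+G,
\]
with $|M|$ free and $G$ of snc support. Taking $K_{X'}=M+G$, we have $\pi^*K_X=M+Z$ for a $\bQ$-divisor $Z$ with $0\le Z\le G$. Put $\Delta=G_{\rm red}$ and $D=G+\Delta$.

Let $\Sigma\subset\bP^{p_g(X)-1}$ be the canonical image. Composing with a finite linear projection $\Sigma\to\bP^d$ gives $f:X'\to\bP^d$ with $M=f^*\cO(1)$. A very general fiber of $f$ is a disjoint union $F_1\sqcup\cdots\sqcup F_e$ of smooth $i$-folds of general type, where
\[
e\ge\deg\Sigma\ge p_g(X)-d .
\]
The induced form $\omega_j$ on $F_j$ has divisor $G|_{F_j}$. By generic smoothness this divisor has snc support, and $D_{\omega_j}=D|_{F_j}$. The pairs $(F_j,\omega_j)$ are very general members of one irreducible family, so they have the same invariants. We let $(F,\omega)$ be one of them.

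\subsection{Proof of the inequalities in Theorem \ref{A}}

Let $m\ge d+2$ be an integer. Put
\[
t=\frac m{d+2},\qquad N=mM+\rd{tD},\qquad B=\Delta-\frac1t\{tD\}.
\]
The coefficients of $B$ lie in $[0,1]$. Since $K_{X'}+\Delta+(d+1)M=(d+2)M+D$, we have $N=t(K_{X'}+B+(d+1)M)$. By Theorem \ref{key} and generic base change, the restriction map
\begin{equation}\label{onto}
H^0(X',N)\longrightarrow\bigoplus_{j=1}^eV_t(F_j,\omega_j)
\end{equation}
is surjective. Moreover $tD\le2tG\le mG$, so
\[
M\le N\le mK_{X'}.
\]

Suppose that $t\ge\rho(F,\omega)$. By \eqref{onto}, $|N|$ separates the $F_j$ from one another and is birational on each of them. Since $N\ge M$, it also separates general points in different fibers of $f$. So $\varphi_m$ is birational, which proves the bound on $r_s(X)$.

Sections of $mK_{X'}$ are sections of $\rd{m\pi^*K_X}$. Hence \eqref{onto} gives $V_t(F,\omega)\subset H^0(F,\rd{mZ|_F})$. Letting $m\to\infty$, we obtain
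\begin{equation}\label{fiber}
(\pi^*K_X|_F)^i\ge\frac{\Vol(F,\omega)}{(d+2)^i}.
\end{equation}
The divisors $\pi^*K_X$ and $M$ are nef and their difference is effective, so
\begin{equation}\label{total}
\Vol(X)\ge(\pi^*K_X)^i\cdot M^d=e\,(\pi^*K_X|_F)^i .
\end{equation}
This proves the volume bound. Sharpness is shown in Example \ref{sharp}. \qed

\subsection{The constants $c_i$ and $\rho_i$}\label{constants}

If $a$ is the largest coefficient of $\dv\omega$, then $D_\omega\ge(1+1/a)\dv\omega$. Hence
\[
\Vol(F,\omega)>\Vol(F),\qquad \rho(F,\omega)\le r_s(F).
\]
By \cite{HM,Ta,Ts} we get $c_i>0$ and $\rho_i<\infty$. Theorem \ref{A} now gives the lower bound for $v_{n,n-i}$ and the upper bound for $r_{n,n-i}$ in Theorem \ref{B}.

The volumes of $i$-dimensional log canonical pairs with reduced boundary satisfy the descending chain condition \cite[Theorem 1.3]{HMX}. So $c_i$ is attained. It is therefore strictly larger than the least volume of an $i$-fold of general type with $p_g>0$.

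On a curve of genus $g\ge2$, a form with $z$ distinct zeros has
\begin{equation}\label{curve}
\Vol(F,\omega)=2g-2+z .
\end{equation}
Also $\rd{\frac53D_\omega}\sim K_F+\Delta+\rd{\frac23D_\omega}$ has degree at least $2g+1$, so it is very ample. A form with a double zero on a curve of genus $2$ has $\Vol=3$ and $\rho=5/3$. Thus $c_1=3$ and $\rho_1=5/3$.

\subsection{Proof of the inequalities in Theorem \ref{C}}

Let $d=n-1$. Write $C=F$ and $\xi=\pi^*K_X\cdot C$. By \eqref{fiber} and \eqref{curve},
\begin{equation}\label{xi}
\xi\ge\frac{2g-2+z}{n+1}\ge\frac{2g-1}{n+1}.
\end{equation}
With \eqref{total}, this gives the volume bound. By \cite[Corollary 2.5 and Subsection 4.2]{CEW}, where $\beta_2=e$,
\begin{equation}\label{crit}
\varphi_m\text{ is birational if } m>n \text{ and } \Big(m-n+1-\frac1e\Big)\xi>2 .
\end{equation}
By \eqref{xi}, this applies to every $m>n+2(n+1)/(2g-1)$. Sharpness is shown in Example \ref{genus}. \qed

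\section{Examples: completion of the proofs of Theorems \ref{A}--\ref{C}}

\subsection{A construction}

\begin{defn}
For integers $q_0\ge2$ and $q_1,\ldots,q_i\ge3$, put
\[
\delta=1-\sum_{j=0}^i\frac1{q_j},\qquad \phi(m)=m-\sum_{j=0}^i\Big\lfloor\frac m{q_j}\Big\rfloor .
\]
We call $(q_0,\ldots,q_i)$ \emph{admissible} if $\delta>0$ and $\phi(m)\ge2$ for all integers $m\ge3$.
\end{defn}

Since $\phi(m)\ge m\delta$, the last condition only needs checking for $m\le1/\delta$.

\begin{prop}\label{build}
Let $(q_0,\ldots,q_i)$ be admissible. Let $F$ be a smooth projective model of $\{\sum x_j^{q_j}=1\}\subset\bC^{i+1}$, and let $\omega$ be the residue of $dx_0\wedge\cdots\wedge dx_i/(\sum x_j^{q_j}-1)$. Let $d\ge1$ and $w_0,\ldots,w_i\ge2$ be integers such that
\[
q_jw_j\le N:=d+2+w_0+\cdots+w_i\quad\text{for all }j .
\]
If $d=1$, assume that equality holds for some $j$. Then there is a minimal $(d+i)$-fold $X$ of general type with $p_g(X)=d+1$, canonical dimension $d$ and canonical fiber $(F,\omega)$, such that
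\[
\Vol(X)\le\frac N{w_0\cdots w_i},\qquad r_s(X)\ge w_0 .
\]
\end{prop}

\begin{proof}
\emph{The fiber.} The polynomial $\sum x_j^{q_j}-1$ is nondegenerate with respect to its Newton simplex $\Pi$. Following Khovanskii \cite{Kh}, take for $F$ the closure of its zero set in a smooth projective toric variety whose fan refines the normal fan of $\Pi$. Then $F$ is smooth and transverse to the toric boundary. Along the boundary divisor with primitive vector $\nu$, the form $\omega$ has order $A(\nu)-1$, where
\[
A(\nu)=\nu_0+\cdots+\nu_i+m,\qquad m=-\min_\Pi\nu .
\]
Since $(1,\ldots,1)$ is interior to $\Pi$, we have $A(\nu)\ge1$. So $\omega$ is holomorphic.

If $\nu_j<0$ for some $j\ge1$, then $m\ge q_j\ge3$. As $\nu_l\ge-\rd{m/q_l}$ for all $l$, we get $A(\nu)\ge\phi(m)\ge2$. Thus $\omega$ vanishes along all poles of $x_1,\ldots,x_i$, and the forms $x_j\omega^{\otimes k}$, $j\ge1$, are holomorphic for $k\gg0$. These $i$ functions are algebraically independent, so $F$ is of general type.

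\emph{The total space.} Let $a_j$ and $b$ be general forms in $u_0,\ldots,u_d$ of degrees $N-q_jw_j$ and $N$. Put
\[
X_0=\Big\{\sum_ja_j(u)x_j^{q_j}=b(u)\Big\}\subset\bP(1^{(d+1)},w_0,\ldots,w_i).
\]
By Bertini's theorem, $X_0$ is smooth outside $\{u=0\}$. By our assumptions this locus has codimension at least $2$ in $X_0$. Hence the affine cone over $X_0$ is normal and $K_{X_0}=\cO(1)$.

Let $Y\to X_0$ be a resolution on which $u$ defines a morphism $f:Y\to\bP^d$. Then $H^0(Y,mK_Y)$ is contained in the degree $m$ part of the coordinate ring of $X_0$. So $\Vol(Y)\le N/\prod w_j$. For $m<w_0$ no section involves $x_0$, so $\varphi_m$ is not birational. Finally $H^0(Y,K_Y)\subset\langle u_0,\ldots,u_d\rangle$.

We claim that this last inclusion is an equality. Over an affine chart of $\bP^d$, the substitution $x_j\mapsto(b/a_j)^{1/q_j}x_j$ identifies a general fiber birationally with $F$. It takes the residue form of that fiber to
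\[
b^{-\delta}\prod_ja_j^{-1/q_j}\cdot\omega .
\]
The divisor of $b\prod a_j$ is reduced and snc, so $|b|^{-2\delta}\prod|a_j|^{-2/q_j}$ is locally integrable. By Fubini's theorem, each of the top forms $u_0,\ldots,u_d$ is square integrable, and hence holomorphic on $Y$. So $Y$ has the stated geometric genus, canonical dimension and canonical fiber.

Put $M=f^*\cO(1)$. Since $F$ is of general type, Theorem \ref{key} with $B=0$ shows that $|m(K_Y+(d+1)M)+M|$ is birational for $m\gg0$. As $K_Y\ge_\bQ M$, the divisor $K_Y$ is big. Take for $X$ a minimal model of $Y$ \cite{BCHM}.
\end{proof}

\subsection{Optimality}

\begin{exmp}[Equality in Theorem \ref{A}]\label{sharp}
Given $d,i\ge1$, put $c=d+2+2i$. The tuple $(2,c,\ldots,c)$ has $\delta=(d+2)/(2c)$. It is admissible, since $\phi(m)=\ru{m/2}$ for $m<c$ and $c\delta>1$. Take $w_0=c$ and $w_1=\cdots=w_i=2$, so that $N=2c$. We obtain $X$ with
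\[
\Vol(X)\le2^{1-i},\qquad r_s(X)\ge c .
\]

The fiber is birational to a double cover $\psi:F_0\to\bP^i$. It is branched along a Fermat hypersurface $R$ of degree $c$, and also along the hyperplane at infinity $H$ if $c$ is odd. Let $\Delta_0=(\psi^*H)_{\rm red}$. The variety $F_0$ is canonical, and smooth outside $\Delta_0$. The pair $(F_0,\Delta_0)$ is log canonical, since $K_{F_0}+\Delta_0=\psi^*(K_{\bP^i}+H+\frac12R)$. The form $\omega$ is a multiple of $dx_1\wedge\cdots\wedge dx_i/x_0$, so
\[
\dv\omega+\Delta_0=\Big(\frac c2-i\Big)\psi^*H=\frac{d+2}2\,\psi^*H .
\]
In particular $\Supp\dv\omega=\Delta_0$.

Take a log resolution that is an isomorphism outside $\Delta_0$. Then $\omega$ vanishes on every exceptional divisor. So $D_\omega$ is the pullback of $\frac{d+2}2\psi^*H$ plus an effective exceptional divisor. It follows that
\[
\Vol(F,\omega)=2^{1-i}(d+2)^i,\qquad\rho(F,\omega)=\frac c{d+2}.
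\]
Both inequalities of Theorem \ref{A} are therefore equalities for $X$.
\end{exmp}

\begin{exmp}[Equality in Theorem \ref{C}]\label{genus}
The pair $(2,2g+1)$ is admissible for $g\ge2$, because $\phi(3)=2$ and $\delta\ge3/10$. The curve $F$ has genus $g$. For $n\ge2g-2$, take
\[
d=n-1,\qquad w_1=\Big\lfloor\frac{2(n+1)}{2g-1}\Big\rfloor\ge2,\qquad w_0=n+1+w_1 .
\]
Then $N=2w_0\ge(2g+1)w_1$. We obtain $X$ with $r_s(X)\ge w_0$ and $\Vol(X)\le2/w_1$. This proves both sharpness statements.
\end{exmp}

\subsection{Growth in $n$}

Given an admissible tuple and $d\ge2$, let $\ell$ be a common multiple of the $q_j$ such that $\ell\delta\le d+2$ and $\ell\ge2q_j$ for all $j$. Apply Proposition \ref{build} with $w_j=\ell/q_j$, so that $N=\ell+d+2-\ell\delta$. This gives
\begin{equation}\label{asym}
v_{d+i,d}\le\frac N\ell\cdot\frac{q_0\cdots q_i}{\ell^i},\qquad r_{d+i,d}\ge\frac\ell{q_0}.
\end{equation}

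The use of Sylvester's sequence in the next example is modelled on Esser--Totaro--Wang \cite{ETW}.

\begin{exmp}[The remaining bounds in Theorem \ref{B}]
Put $r=\ru{i/2}$ and $\gamma=\gamma_i$. Then $\sum_{j<r}1/s_j=1-1/\gamma$. In particular $\phi_0(m)=m-\sum_{j<r}\rd{m/s_j}$ is at least $1$ for all $m\ge1$.

If $i$ is odd, take each of $2s_0,\ldots,2s_{r-1}$ twice, with $q_0=4$. Then $\delta=1/\gamma$, and $\phi(m)\ge2\phi_0(\rd{m/2})\ge2$ for $m\ge2$.

If $i$ is even, take $q_0=2$ and each of $4s_0,\ldots,4s_{r-1}$ twice. Then $\delta=1/(2\gamma)$ and $\phi(3)=2$, and $\phi(m)\ge2\phi_0(\rd{m/4})\ge2$ for $m\ge4$.

In both cases the tuple is admissible, $2/\delta$ is a common multiple of the $q_j$, and
\[
\delta^iq_0\cdots q_i=2^{i+1}\gamma^{2-i},\qquad \frac1{\delta q_0}\ge\frac\gamma4 .
\]
For $d=n-i\ge2$, take $\ell=\rd{(d+2)/2}\cdot2/\delta$. Then $\ell\ge(d+1)/\delta$ and $N\le\ell+1\le2\ell$. Now \eqref{asym} completes the proof of Theorem \ref{B}.
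\end{exmp}

\begin{exmp}[Canonical dimension $n-3$]\label{three}
The tuple $(3,4,5,7)$ has $\delta=31/420$. For $3\le m\le13$ one finds $\phi(m)=2$, except that $\phi(11)=\phi(13)=3$. The tuple $(2,5,7,11)$ has $\delta=51/770$. For $3\le m\le15$ one finds $\phi(m)=2$, except that $\phi(9)=\phi(13)=3$. So both are admissible.

A threefold of general type with $p_g>0$ has volume at least $1/30$ by Bie--Du--Yu \cite{BDY}, and has $r_s\le14$ by Yu \cite{Yu}. We combine these two preprints with Subsection \ref{constants}, and use \eqref{asym} with $\ell$ as large as possible. As $n\to\infty$, this gives
\[
\frac1{30}<n^3v_{n,n-3}\le\frac{31^3}{420^2}+o(1),\qquad
\frac{385}{51}-o(1)\le\frac{r_{n,n-3}}n\le14 .
\]
\end{exmp}

\section{Geometry of the extremal varieties: proof of Theorem \ref{D}}

Let $n\ge3$ and $d=n-1$, and keep the notation of Section 3. Put
\[
\varepsilon=2(n+1)-3w\in\{0,1,2\}.
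\]
Let $W\subset X'$ be the intersection of $n-2$ general members of $|M|$. It is a smooth surface of general type. Let $\sigma:W\to S$ be the contraction to its minimal model, and put $L=\pi^*K_X|_W$. Besides \eqref{crit}, we use two known inequalities:
\begin{equation}\label{known}
\xi\ge\frac2w,\qquad dL\ge_\bQ\sigma^*K_S .
\end{equation}
The first is \cite[(4.1)--(4.3)]{CEW}. The second is due to \cite{CJL}; see \cite[(3.3)]{CEW}.

Suppose that (c) holds. The canonical sheaf of the hypersurface is $\cO(1)$, so its volume is $2/w$. No section of degree $n+w$ involves $y$, so $\varphi_{n+w}$ is not birational. Hence (c) implies (a) and (b).

Suppose conversely that (a) or (b) holds. In the first case $e\xi\le2/w$ by \eqref{total}. In the second case $(w+1-1/e)\xi\le2$, by \eqref{crit} with $m=n+w$. Either way, \eqref{known} forces
\[
e=1,\qquad \xi=2/w .
\]
So $f:X'\to\bP^d$ is the canonical map and has connected fibers, and $W$ is the preimage of a general line. Writing $Z_W=Z|_W$, we have $L\sim_\bQ C+Z_W$ and $L^2=\xi+L\cdot Z_W$.

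The numbers $\lambda_j=(\pi^*K_X)^j\cdot M^{n-j}$, $1\le j\le n$, are positive and nondecreasing. They are log-concave by the Khovanskii--Teissier inequalities. Since $\lambda_1=\xi$, $\lambda_2=L^2$ and $\lambda_n=\Vol(X)$, we conclude that
\begin{equation}\label{orth}
\text{(a) holds if and only if } L\cdot Z_W=0 .
\end{equation}

\subsection{Maximal stability index implies minimal volume}

Assume (b), and suppose that $L\cdot Z_W>0$. Let $Z_+\ne0$ be the sum of the components of $Z_W$ of positive $L$-degree. The other components $\Theta_j$ have negative definite intersection matrix, by the Hodge index theorem. So there are rational numbers $b_j\ge0$ such that
\[
Z'=Z_++\sum b_j\Theta_j
\]
is orthogonal to every $\Theta_j$. Then $\Supp Z'$ is a nonempty union of connected components of $\Supp Z_W$. The nef and big divisor $C+Z_W$ has connected support, so $Z'\cdot C>0$.

For a small rational $\tau>0$, the divisor $Q=w(C+Z_W)+\tau Z'$ is nef and big, and
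\[
Q\cdot C>2,\qquad Q+C\le(w+1)(C+Z_W).
\]
By Kawamata--Viehweg vanishing, $|K_W+\ru Q+C|$ cuts out a complete system of degree at least $2g+1$ on a general fiber. Hence $|K_W+(w+1)C+\ru{(w+1)Z_W}|$ is birational on that fiber.

Applying Kawamata--Viehweg vanishing $n-2$ more times, we see that all sections of this last system extend to sections of
\[
K_{X'}+(n-2)M+(w+1)M+\ru{(w+1)Z}\ \le\ (n+w)K_{X'} .
\]
Also $(n+w)K_{X'}\ge M$. So $\varphi_{n+w}$ is birational, contrary to (b). By \eqref{orth}, (b) implies (a).

\subsection{The surface section}

From now on assume (a). By \eqref{xi},
\[
2g-2+z\le\frac{2(n+1)}w=3+\frac\varepsilon w .
\]
So $g=2$, and $z=1$ unless $n=3$ and $z=2$.

In that exceptional case, (c) holds by \cite[Theorem 1.5]{CHJ}. The form $dx/y$ has two distinct zeros, so $x^6$ occurs in $h$. The canonical system of the hypersurface then has just two base points, both of type $\frac12(1,1,1)$. Its general member is a surface of degree $12$ in $\bP(1,1,2,6)$ with Du Val singularities. So $K_S^2=p_g(S)=4$, as claimed. We may therefore assume $z=1$.

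\smallskip
\emph{Step 1. The canonical divisor of $S$.} We have $K_W\sim dC+G|_W$. Suppose that $C_0=\sigma_*C$ has $C_0^2>0$. Then $C$ meets the exceptional locus of $\sigma$, and
\[
2=K_W\cdot C>K_S\cdot C_0\ge dC_0^2\ge2,
\]
which is absurd. So the fibration descends to $S\to\bP^1$, and
\[
K_S\sim dC+\Gamma,\qquad\Gamma:=\sigma_*(G|_W)=2E+V .
\]
Here $E$ is a section meeting the general fiber in a Weierstrass point, and $V\ge0$ is vertical. Canonical divisors on $S$ are connected, so every connected component of $V$ meets $E$.

By \eqref{known} and \eqref{orth}, $L\cdot\sigma^*K_S\le dL^2=d\,L\cdot C$. Hence the nef and big divisor $L_0=\sigma_*L$ is orthogonal to every component of $\Gamma$. In particular these components have negative definite intersection matrix. Since $0\le\sigma_*Z_W\le\Gamma$ and $w\xi=2$, we may write
\[
wL_0\equiv wC+2E+V',
\]
where $V'$ is a $\bQ$-divisor supported on $V$.

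For each component $\Theta$ of $V$ we have $(V'-V)\cdot\Theta=-K_S\cdot\Theta\le0$. So $V'-V$ is effective, and on each connected component of $V$ it is either zero or has full support. Adjunction on $E$ and the equation $L_0\cdot E=0$ give
\[
3E^2=-(n+1)-V\cdot E,\qquad V'\cdot E=-w-2E^2 .
\]
Thus $(V'-V)\cdot E$ is a nonnegative integer, and
\[
V\cdot E+3(V'-V)\cdot E=\varepsilon\le2 .
\]
It follows that $(V'-V)\cdot E=0$, and hence $V'=V$. So $V$ consists of $(-2)$-curves, and $\Gamma^2=-wC\cdot\Gamma=-2w$.

\smallskip
\emph{Step 2. The hyperelliptic involution $\iota$ of $S\to\bP^1$ has no isolated fixed points.} A $2$-form with divisor $dC+\Gamma$ is anti-invariant. At an isolated fixed point $d\iota=-\mathrm{id}$, so this form vanishes there. The curve $E$ is fixed pointwise and $C$ is general, so any isolated fixed point lies on $V$.

A connected component of $V$ is an ADE tree of $(-2)$-curves. The curve in it that meets $E$ is invariant and contains a nonisolated fixed point. Hence the invariant curves form a subtree, and they contain all fixed points of the tree.

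Let $\Theta$ be an invariant curve in the tree. If it is fixed pointwise, it contains no isolated fixed point. Otherwise it has exactly two fixed points. Its normal bundle has even degree, so $\iota$ acts by the same sign on the normal lines at these two points. Thus they are both isolated or both nonisolated. Adjacent invariant curves meet in a fixed point, so the claim follows by induction along the subtree.

\smallskip
\emph{Step 3. $S$ is a Horikawa surface.} By Step 2, $T=S/\iota$ is smooth, and $T\to\bP^1$ has general fiber $\bP^1$. An anti-invariant $2$-form vanishes to even order along each pointwise fixed curve. So $\Gamma$ is the pullback of an effective divisor $\bar\Gamma$ on $T$.

The divisor $\bar\Gamma$ has degree $1$ on the fibers. It is nonnegative on their components because $K_S$ is nef. So each fiber has exactly one component of positive $\bar\Gamma$-degree, and that component has multiplicity one. Contracting all the other components gives a $\bP^1$-bundle, and $\bar\Gamma$ is the pullback of an effective divisor $\Sigma_0$ on it. Since $\Gamma$ is negative definite, $\Sigma_0$ contains no fiber. So it is a section, with $2\Sigma_0^2=\Gamma^2=-2w$.

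We have obtained a morphism $\psi:S\to\mathbb F_w$ of degree $2$ with
\[
K_S\sim\psi^*(\Sigma_0+d\,\mathfrak f),
\]
where $\mathfrak f$ is a fiber of the ruling. It contracts only $(-2)$-curves. Its Stein factorization is therefore a double cover $\bar S\to\mathbb F_w$ with Du Val singularities, branched along a reduced curve in $|6\Sigma_0+2(n+1+w)\mathfrak f|$. Since $w\le d$, we get
\[
p_g(S)=h^0(\Sigma_0+d\,\mathfrak f)=2n-w,\qquad K_S^2=4d-2w=2p_g(S)-4 .
\]
We also get
\begin{equation}\label{split}
(f|_W)_*\cO_W(G)\cong\cO\oplus\cO(-w).
\end{equation}

\subsection{The canonical model}

We now use the classical description of a genus $2$ fibration by a binary sextic. Let $\cE$ be the reflexive hull of $f_*\cO_{X'}(G)$. It has rank $2$, and it is locally free on an open set $U\subset\bP^d$ whose complement has codimension at least $3$. Let $\eta$ be the section of $\cE$ given by the effective divisor $G$.

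Direct images commute with restriction to a general line. So by \eqref{split}, $\det\cE=\cO(-w)$ and $\eta$ has no zeros in codimension one. If $\cI\subset\cO_U$ is the ideal of its zero scheme, there is an exact sequence
\begin{equation}\label{koszul}
0\to\cO_U\xrightarrow{\ \eta\ }\cE|_U\to\cI(-w)\to0 .
\end{equation}

We have $K_{X'/\bP^d}\sim G+(n+1)M$, so $\cE(n+1)$ is the reflexive hull of $f_*\omega_{X'/\bP^d}$. Let $\eta_0,\eta_1$ be a basis of the $1$-forms on the generic fiber. The functions $x=\eta_1/\eta_0$ and $y=dx/\eta_0$ generate its function field, and $y^2=\Phi(1,x)$ for a squarefree binary sextic $\Phi$. Equivalently, $\Phi(\eta_0,\eta_1)$ is the square of the Wronskian of $\eta_0$ and $\eta_1$. Hence $\Phi(\eta_0,\eta_1)\otimes(\eta_0\wedge\eta_1)^{-2}$ does not depend on the basis. It is a rational section, again denoted by $\Phi$, of
\[
(\Sym^6\cE)\big(2(n+1+w)\big).
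\]

Locally over a general line, the double cover $\bar S$ has an equation $y^2=\Phi_0(1,x)$, and $dx/y$, $x\,dx/y$ form a basis of its relative $1$-forms. So $\Phi$ restricts on that line to the equation of the reduced branch curve. In particular $\Phi$ has no poles in codimension one, and it is regular on $U$.

The form $\eta$ vanishes at a Weierstrass point of the generic fiber. So $\Phi=\eta\,\Phi_5$, with $\Phi_5$ not divisible by $\eta$. The quintic $\Phi_5$ is regular where $\eta\ne0$, hence on all of $U$. Its image under $\Sym^5\cE\to\cI^5(-5w)$ is a nonzero section of
\[
\cI^5\big(2(n+1)-3w\big)=\cI^5(\varepsilon).
\]
A nonzero form of degree at most $2$ cannot vanish to order $5$ at a point. Therefore $\cI=\cO_U$. Since $H^1(U,\cO(w))=H^1(\bP^d,\cO(w))=0$, the sequence \eqref{koszul} splits.

Expanding $\Phi$ in this splitting shows that $X$ is birational to
\[
X_0=\Big\{y^2=\sum_{j=0}^5a_j(u)x^j\Big\}\subset\bP(1^{(n)},w,n+1+w),
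\]
where $\deg a_j=2(n+1+w)-jw$. The right side of the equation is squarefree, because this holds over a general line. So $X_0$ is normal, $K_{X_0}=\cO(1)$, and $K_{X_0}^n=2/w=\Vol(X)$.

It remains to show that $X_0$ has canonical singularities. On a resolution $\mu:Y\to X_0$, write $K_Y=\mu^*K_{X_0}+A-B$, where $A$ and $B$ are effective and exceptional and have no common component. Then
\[
\Vol(\mu^*K_{X_0}+A-B)=\Vol(X)=\Vol(\mu^*K_{X_0}+A).
\]
By \cite[Theorem A]{FKL}, if subtracting an effective divisor $B$ from a big divisor $P$ preserves the volume, then $B$ is at most the negative part $N_\sigma(P)$ of its divisorial Zariski decomposition. Here $N_\sigma(\mu^*K_{X_0}+A)=A$, so $B=0$. Thus $X_0$ is the canonical model of $X$, and Theorem \ref{D} is proved. \qed

\medskip
For $i=1$, the constants $c_i$ and $\rho_i$ give the true asymptotics in Theorem \ref{B}. For general $i$, we do not know whether the pairs $(F,\omega)$ that are extremal for them occur as canonical fibers in the way required.

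\begin{question}\label{Q}
Is it true for every $i$ that $n^iv_{n,n-i}\to c_i$ and $r_{n,n-i}/n\to\rho_i$ as $n\to\infty$?
\end{question}

\end{document}
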